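\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}

\title{On neutral particle systems on $\Z$:\\ Conservation of the mean forces coarsening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A particle system is neutral if its total mass is a martingale, as in the voter model. We show that in one dimension neutrality is enough to force coarsening. A neutral finite-range spin-flip system either has a non-constant periodic trap, or clusters at a polynomial rate from every translation-invariant initial law. No duality, monotonicity or reflection symmetry is assumed. We give a version for arbitrary finite state spaces and local moves, and another for long-range interactions up to the critical decay $|x-y|^{-2}$. As an application, we prove the conjecture of Lanchier and Scarlatos that, in the one-dimensional Axelrod model, fluctuation implies clustering and fixation excludes it.
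\end{abstract}

\section{Introduction}

In the voter model \cite{CS,HL}, each site copies its neighbours at a constant rate. No type is favoured, so the number of individuals of each type is a martingale. On $\Z$ the model \emph{clusters}: any two sites agree with probability tending to one. The classical proof traces ancestral lines, which are coalescing random walks.

Many models keep the martingale but have rates that depend on the surrounding configuration. Examples are Axelrod's model of culture \cite{Ax}, the symmetric monomer--monomer model of catalysis \cite{GS}, and mixtures of voter and exclusion dynamics \cite{BFMP}. Their ancestral lines are no longer random walks. Dornic, Chat\'e, Chave and Hinrichsen \cite{DCCH}, working mainly in the plane, proposed that conservation of the mean, together with noise at the interfaces between two absorbing states, should suffice for voter-like coarsening.

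The rigorous results that we know of on $\Z$ require additional structure. They treat linear rates \cite{HL}, attractive nearest-neighbour rates \cite{Li78}, a particular threshold rule \cite{ALM}, or cancellative systems with a strongly tight interface \cite{Sw}. The Axelrod model is known to cluster when each feature has two traits \cite{La,LSch}, and to fixate when there are many traits \cite{LSca}. Lanchier and Scarlatos \cite{LSca} conjectured that, for all parameters, fluctuation implies clustering and fixation excludes clustering.

The question of this article is whether, on $\Z$, a local rule can maintain a lasting, fluctuating mixture of types while conserving their mean numbers. We show that it cannot.

\subsection{The process}

Let $S$ be a finite set and $R\ge1$ an integer. Configurations are elements $\eta$ of $S^\Z$. Strips $\Z\times\{1,\dots,W\}$ are included, by treating a column as one site. A function is \emph{local} if it depends on finitely many coordinates. We write $f_x(\eta)=f(\eta(x+\cdot))$.

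A \emph{move} is a map $m:S^\Z\to S^\Z$ that reads and modifies only the coordinates in $[-R,R]$. Its translate located at $x$ is denoted by $m_x$. Fix finitely many moves, with rates $c_m>0$. Each pair $(m,x)$ has an independent Poisson clock of rate $c_m$, and $m_x$ is applied when it rings. The resulting Markov process $(\eta_t)_{t\ge0}$ has semigroup $(P_t)$ and generator
\[
Lf=\sum_{x\in\Z}\sum_m c_m\,(f\circ m_x-f).
\]
A move may leave some configurations unchanged, so every translation-invariant finite-range system on $S^\Z$ has this form. See \cite{Li85} for background.

We also fix a \emph{mass} $u:S\to[0,1]^k$, and write $u_x(\eta)=u(\eta(x))$.

\begin{Definition}
The system is \emph{neutral} if $\sum_xu_x(\eta_t)$ is a martingale for the same dynamics on every ring $\Z/n\Z$ with $n>2R$, from every initial state. Its \emph{activity} and its \emph{noise} are the local functions
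\[
r(\eta)=\sum_mc_m\1_{\{m\eta\ne\eta\}},\qquad
a(\eta)=\sum_mc_m\Big|\sum_x\big(u_x(m\eta)-u_x(\eta)\big)\Big|^2 .
\]
A configuration $\eta$ is a \emph{trap} if $r_x(\eta)=0$ for all $x$. It is \emph{inert} if $a_x(\eta')=0$ for all $x$ and all $\eta'$ obtained from $\eta$ by finitely many moves, including $\eta'=\eta$.
\end{Definition}

By Lemma \ref{current} below, a neutral system has a \emph{current}. This is a local function $j$ with values in $\R^k$ such that
\begin{equation}\label{continuity}
Lu_0=j_{-1}-j_0 .
\end{equation}

\subsection{Main results}

\begin{Notation}
Initial laws are always translation invariant. The exponent $\kappa>0$ depends only on the system. Constants $C$ may also depend on the local function under consideration, but never on the initial law or on time.
\end{Notation}

We begin with \emph{spin-flip systems}. Here $S=\{0,1\}$, $u_x=\eta(x)$, and each move changes at most one site. The constant configurations are denoted by $\underline0$ and $\underline1$.

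\begin{Theorem}\label{spin}
A neutral spin-flip system clusters from every translation-invariant initial law if and only if it has no non-constant periodic trap. In that case, for every local $g$ and all $t\ge1$,
\begin{equation}\label{converge}
\big|\E g(\eta_t)-(1-p)\,g(\underline0)-p\,g(\underline1)\big|\le Ct^{-\kappa},
\qquad p=\E u_0(\eta_0).
\end{equation}
\end{Theorem}

The general statement is as follows.

\begin{Theorem}\label{general}
Consider a neutral system, and a local function $f$ that vanishes on all inert configurations.
\begin{enumerate}
\item[(a)] For $T\ge2$,
\[
\frac1T\int_0^T\E|f(\eta_t)|\,dt\le\frac C{\log T}.
\]
Every translation-invariant stationary law is carried by the inert configurations.
\item[(b)] Suppose that all inert configurations are traps, and that $j=v(u_0+u_1)+w$ on them, for some constants $v\in\R$ and $w\in\R^k$. Then $\E|f(\eta_t)|\le Ct^{-\kappa}$ for $t\ge1$.
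\item[(c)] Suppose that $k=1$ and that the inert configurations are exactly two constant ones, $\underline0$ and $\underline1$, with masses $0$ and $1$ per site. Then \eqref{converge} holds.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Part (c) applies to the voter model combined with any finite-range exchange dynamics, however strongly driven.

It also applies to the monomer--monomer model on any strip. There, molecules $A$ and $B$ land on vacant sites at equal rates, and adjacent $AB$ pairs are removed at a positive rate. The mass is the suitably normalised difference between the numbers of $A$ and $B$. Only the two poisoned states are inert.
\end{Remark}

In the Axelrod model, each site has $F\ge2$ features, each carrying one of $q\ge2$ traits. If two neighbours differ in exactly $d\ge1$ features, each of these features is copied in each direction at rate $(F-d)/(2Fd)$. The initial traits are independent and uniform. The model \emph{fluctuates} if every feature of every site changes infinitely often almost surely. It \emph{fixates} if every site changes only finitely often almost surely.

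\begin{Theorem}\label{axelrod}
For all $F,q\ge2$, the Axelrod model on $\Z$ either fluctuates and clusters, or fixates and does not cluster. In both cases, the probability that two given neighbours agree in some but not all features at time $t\ge1$ is at most $Ct^{-\kappa}$. This last bound also holds on strips and for any finite interaction range.
\end{Theorem}

Finally, the range need not be finite and the process need not be Markov.

\begin{Theorem}\label{long}
Let $(\eta_t)$ be a process in $\{0,1\}^\Z$ in which $x$ copies $y$ at a predictable rate $c_t(x,y)$, and no two sites flip simultaneously. Suppose that the joint law of $(\eta,c)$ is translation invariant and that, for constants $A,\delta>0$,
\[
c_t(x,y)=c_t(y,x)\le A|x-y|^{-2},\qquad c_t(x,x+1)\ge\delta .
\]
Then, for $T\ge3$,
\[
\frac1T\int_0^T\P\big(\eta_t(0)\ne\eta_t(1)\big)\,dt\le\frac{C(A,\delta)}{\sqrt{\log\log T}} .
\]
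\end{Theorem}

The exponent $2$ is optimal. For $1<s<2$, the voter model with rates $|x-y|^{-s}$ has transient ancestral lines and does not cluster \cite{HL}.

\subsection{Proofs and outline}

Suppose that the system stays active, and watch an interval of length $\ell$ for a time $\ell$. The noise changes its mass by an amount of order $\ell$. The current through its endpoints can also move a mass of order $\ell$. So there is no contradiction at any single scale. This marginal balance is familiar from the scaling analysis of Hwa and Kardar \cite{HK}, and from the bulk-versus-boundary argument of Aizenman and Wehr \cite{AW}.

We therefore add up all scales between $1$ and $N$. The noise contributes a multiple of $\log N$. The contribution of the current is its correlation with a truncated Hilbert transform of the mass. That transform has exponential tails, uniformly in $N$ and in the law of the configuration. A current of density $\rho$ can thus offset only about $\log(1/\rho)$ scales, which leads to a power law.

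Section \ref{SecLocal} contains two facts about local functions. Section \ref{SecAnalysis} proves the exponential bound. Section \ref{SecProb} derives the decay, first on average and then at fixed times. The theorems are proved in Section \ref{SecProofs}.

\section{Local structure}\label{SecLocal}

\subsection{Construction of the current}

The following is the usual characterisation of additive conservation laws; compare \cite{HT}.

\begin{Lemma}\label{current}
Every neutral system has a local function $j$ satisfying \eqref{continuity}.
\end{Lemma}

\begin{proof}
The function $Lu_0$ depends only on the word $\eta(-2R),\dots,\eta(2R)$. Consider the directed graph whose vertices are the words of length $4R$, and in which each word of length $4R+1$ is an edge from its prefix to its suffix. View $Lu_0$ as a function on the edges.

A closed directed walk describes a periodic configuration. Repeating the walk until its length exceeds $4R$, and using neutrality, we see that $Lu_0$ sums to zero along it. The graph is strongly connected, so there is a function $j$ on the vertices with $Lu_0=j(\text{prefix})-j(\text{suffix})$. Regarding $j$ as a function of $\eta(-2R+1),\dots,\eta(2R)$ gives \eqref{continuity}.
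\end{proof}

In particular, $\E u_0(\eta_t)$ does not depend on $t$.

\subsection{Inert configurations}

\begin{Lemma}\label{access}
The set of inert configurations is closed. If a local function $f\ge0$ vanishes on it, then for every translation-invariant law $\nu$,
\[
\nu(f)\le C\int_0^1\nu(P_sa)\,ds .
\]
\end{Lemma}

\begin{proof}
Suppose that $\eta$ is not inert. For some $n$, a sequence of at most $n$ moves located in $[-n,n]$ leads to a configuration with $a_x>0$ for some $|x|\le n$. The same sequence works for every configuration that agrees with $\eta$ on $[-n-R,n+R]$. So the non-inert configurations form an open set. By compactness, one value of $n$ works on all of $\{f>0\}$.

Start from $\eta$ with $f(\eta)>0$. With probability bounded below, the clocks located in $[-n-2R,n+2R]$ perform exactly the required sequence during $[0,1/2]$ and are silent during $[1/2,1]$. Since $a$ takes finitely many values,
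\[
f(\eta)\le C\sum_{|x|\le n}\int_0^1P_sa_x(\eta)\,ds .
\]
It remains to integrate against $\nu$.
\end{proof}

\section{Analysis}\label{SecAnalysis}

\begin{Definition}
For $N\ge1$, set
\[
\Lambda(s)=\frac1\pi\int_1^N\frac{h\,dh}{h^2+s^2}
=\frac1{2\pi}\log\frac{N^2+s^2}{1+s^2},
\qquad
K(x)=\int_{x-1/2}^{x+1/2}\Lambda(s)\,ds .
\]
\end{Definition}

The kernel $K$ is even and nonnegative. Since $|\Lambda'|\le1$, it satisfies
\begin{equation}\label{kernel}
\sum_{x\in\Z}K(x)=N-1,\qquad
\Big|K(x)-\frac{\log N}\pi\Big|\le|x|+1 .
\end{equation}

The next lemma adapts Zygmund's proof that the conjugate of a bounded function is exponentially integrable \cite[Chapter VII]{Zy}.

\begin{Lemma}\label{conjugate}
Let $(X_y)_{y\in\Z}$ be a stationary sequence with values in $[0,1]$, and let $\Phi_x=\sum_yK(x-y)X_y$. Then
\[
\E\exp|\Phi_1-\Phi_0|\le4 .
\]
\end{Lemma}

\begin{proof}
Let $X(s)=X_y$ for $s\in[y-\frac12,y+\frac12)$, so that $\Phi_x=(\Lambda*X)(x)$. For $\operatorname{Im}z>-1$, define the analytic function
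\[
G(z)=\frac1\pi\int_\R X(s)\Big(\frac1{z+iN-s}-\frac1{z+i-s}\Big)ds .
\]
Since $|z+iN-s|\ge|z+i-s|$, we have
\begin{equation}\label{Gbound}
|G(z)|\le\frac{N-1}{1+\operatorname{Im}z}.
\end{equation}
On the real axis, $\operatorname{Re}G=(\Lambda*X)'$. Also $\operatorname{Im}G$ is there a difference of two Poisson averages of $X$, so that $|\operatorname{Im}G|\le1$.

The functions $z\mapsto\E e^{\pm G(z)}$ are analytic, and they have period $1$ by stationarity. By Cauchy's theorem, their integrals over the segment $[ih,1+ih]$ do not depend on $h\ge0$. By \eqref{Gbound}, these integrals tend to $1$ as $h\to\infty$. Taking real parts at $h=0$ gives
\[
\E\int_0^1e^{\pm\operatorname{Re}G(s)}\cos\big(\operatorname{Im}G(s)\big)\,ds=1 .
\]
The cosine is at least $\cos1>1/2$. As $\Phi_1-\Phi_0=\int_0^1\operatorname{Re}G(s)\,ds$, Jensen's inequality gives $\E e^{\pm(\Phi_1-\Phi_0)}\le2$. We add the two bounds.
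\end{proof}

\section{Probability}\label{SecProb}

In this section the system is neutral. Fix any $v\in\R$ and $w\in\R^k$, and set
\begin{equation}\label{defb}
b=r+\big|j-v(u_0+u_1)-w\big| .
\end{equation}
For a local function $f$, write $\overline f_T=T^{-1}\int_0^T\E f(\eta_t)\,dt$.

\subsection{Noise against current}

\begin{Proposition}\label{balance}
There is a constant $C$ such that, for all $T>0$, $N\ge1$ and $\lambda\ge1$,
\[
\overline a_T\log N\le C\Big(\frac NT+\lambda\,\overline b_T+e^{-\lambda}\Big).
\]
\end{Proposition}

\begin{proof}
All functions below are evaluated at $\eta_t$. Put $\Phi_x=\sum_yK(x-y)u_y$ and $D=\Phi_1-\Phi_0$, and consider
\[
V(t)=\E[u_0\cdot\Phi_0]=\sum_yK(y)\,\E[u_0\cdot u_y] .
\]
By \eqref{kernel}, $0\le V\le kN$. The functions $L(u_0\cdot u_y)$ are bounded uniformly in $y$, so we may differentiate term by term. Write $\delta_m(x)=u_x\circ m-u_x$. Translation invariance and the evenness of $K$ give
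\begin{equation}\label{derivative}
V'(t)=2\,\E[Lu_0\cdot\Phi_0]
+\sum_mc_m\,\E\sum_{x,y}K(x-y)\,\delta_m(x)\cdot\delta_m(y).
\end{equation}
The function $\delta_m$ is supported in $[-R,R]$ and vanishes when $m$ has no effect. By \eqref{kernel}, the last term in \eqref{derivative} is therefore at least
\[
\frac{\log N}\pi\,\E a-C\,\E r .
\]

For the first term, \eqref{continuity} gives $\E[Lu_0\cdot\Phi_0]=\E[j\cdot D]$. We have $\E D=0$. Moreover
\[
\E[(u_0+u_1)\cdot D]=\E[u_0\cdot\Phi_1]-\E[u_1\cdot\Phi_0]=0,
\]
because both $K$ and $y\mapsto\E[u_0\cdot u_y]$ are even. Hence $|\E[j\cdot D]|\le\E[b|D|]$. We apply Lemma \ref{conjugate} to each of the $k$ components of $D$, together with the inequality $s\le\lambda+e^{s-\lambda}$. This yields
\[
\E[b|D|]\le k\lambda\,\E b+4k\|b\|_\infty e^{-\lambda}.
\]
Since $r\le b$ and $\lambda\ge1$, we obtain
\[
\frac{\log N}\pi\,\E a\le V'(t)+C\lambda\,\E b+Ce^{-\lambda}.
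\]
Averaging over $[0,T]$ proves the claim.
\end{proof}

\subsection{Changing the speed of the clocks}

To pass from time averages to fixed times, we speed up the clocks near the origin. This idea is due to Mountford \cite{Mo} and to Ram\'irez and Varadhan \cite{RV}. For a polynomial bound, we use that only the rings that change the configuration have a cost.

\begin{Lemma}\label{clocks}
For every local $f$, all $t\ge1$ and all $h\in[0,t]$,
\[
|\E f(\eta_{t+h})-\E f(\eta_t)|\le C\big(h\sqrt{\overline r_t}+e^{-t}\big).
\]
\end{Lemma}

\begin{proof}
Let $\sigma=1+h/t\in[1,2]$. If all rates are multiplied by $\sigma$, the state at time $t$ has the law of $\eta_{t+h}$. Let $\P'$ describe the process in which only the clocks located in $[-n,n]$ are sped up. Here $n=\lceil Bt\rceil$ for a large constant $B$.

Couple these two accelerated processes by using the same initial state and the same clocks in $[-n,n]$. If their values of $f$ differ at time $t$, there is a chain of rings at increasing times leading from outside $[-n,n]$ to within distance $R$ of the coordinates read by $f$. Consecutive locations in the chain are at most $2R$ apart. The expected number of chains of $l$ rings with such an endpoint is at most $C(Ct)^l/l!$. We need $l\ge(n-C)/(2R)$, so for $B$ large,
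\begin{equation}\label{cone}
|\E'f(\eta_t)-\E f(\eta_{t+h})|\le Ce^{-t}.
\end{equation}

We now compare $\P'$ with $\P$ on $[0,t]$. Call a ring \emph{effective} if it changes the configuration. The trajectory is determined by $\eta_0$, the clocks located outside $[-n,n]$, and the effective rings located inside. Condition on the first two, which have the same law under $\P$ and $\P'$. The effective rings of $(m,x)$ have intensity $c_m\1_{\{m_x\eta_{s-}\ne\eta_{s-}\}}$ under $\P$, and $\sigma$ times this under $\P'$. The likelihood ratio of $\P'$ to $\P$ is thus $\sigma^Ze^{-(\sigma-1)I}$, where $Z$ counts the effective rings located in $[-n,n]$ and
\[
I=\int_0^t\sum_{|x|\le n}r_x(\eta_s)\,ds,\qquad
\E Z=\E I=(2n+1)\,t\,\overline r_t .
\]
The relative entropy of $\P$ with respect to $\P'$ is
\[
(\sigma-1-\log\sigma)\,\E I\le Ch^2\,\overline r_t .
\]
Pinsker's inequality and \eqref{cone} complete the proof.
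\end{proof}

\subsection{Polynomial decay}

\begin{Proposition}\label{decay}
Suppose that, for every translation-invariant law $\nu$,
\begin{equation}\label{coercive}
\nu(b)\le C\int_0^1\nu(P_sa)\,ds .
\end{equation}
Then there is $\kappa>0$ such that $\E b(\eta_t)\le Ct^{-\kappa}$ for $t\ge1$.
\end{Proposition}

\begin{proof}
Applying \eqref{coercive} to the law of $\eta_t$ and averaging gives $\overline b_T\le C(\overline a_T+1/T)$. We combine this with Proposition \ref{balance} for $N=\sqrt T$. There is then a constant $C_1\ge1$ such that, for $T\ge1$ and $\lambda\ge1$,
\[
\overline b_T\log T\le C_1\big(T^{-1/2}+\lambda\,\overline b_T+e^{-\lambda}\big).
\]
Set $\alpha=1/(2C_1)$. For large $T$, take $\lambda=\alpha\log T$ and absorb the middle term into the left-hand side. As $b$ is bounded, we get
\begin{equation}\label{average}
\overline b_T\le CT^{-\alpha},\qquad T\ge1 .
\end{equation}
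The constant does not depend on the initial law. By the Markov property, the same bound holds for the average over any time interval of length $T$.

Now let $1\le H\le t$. We average Lemma \ref{clocks}, with $f=b$, over $h\in[0,H]$. Using $r\le b$ and \eqref{average}, we find
\[
\E b(\eta_t)\le C\big(H^{-\alpha}+Ht^{-\alpha/2}+e^{-t}\big).
\]
The choice $H=t^{\alpha/4}$ gives the result with $\kappa=\alpha^2/4$.
\end{proof}

\section{Proof of the theorems}\label{SecProofs}

\subsection{Proof of Theorem \ref{general}}

(a) Proposition \ref{balance}, with $N=\sqrt T$ and $\lambda=1$, gives $\overline a_T\le C/\log T$. Lemma \ref{access} transfers this bound to $|f|$. A translation-invariant stationary law therefore gives mass zero to every cylinder that contains no inert configuration. The non-inert set is open, hence a countable union of such cylinders.

(b) With the given $v$ and $w$, the function $b$ in \eqref{defb} vanishes on inert configurations. Lemma \ref{access} gives \eqref{coercive}, so Proposition \ref{decay} applies. Since $a\le Cb$, another use of Lemma \ref{access} gives
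\[
\E|f(\eta_t)|\le C\int_t^{t+1}\E a(\eta_s)\,ds\le Ct^{-\kappa}.
\]

(c) A move applied to $\underline0$ or $\underline1$ produces an inert configuration and changes finitely many sites. It therefore changes none, and both configurations are traps. The remaining hypothesis of (b) holds with
\begin{equation}\label{vw}
w=j(\underline0),\qquad v=\tfrac12\big(j(\underline1)-j(\underline0)\big).
\end{equation}
Apply (b) to
\begin{equation}\label{fg}
f=g-(1-u_0)\,g(\underline0)-u_0\,g(\underline1),
\end{equation}
and recall that $\E u_0(\eta_t)=p$. \qed

\subsection{Proof of Theorem \ref{spin}}

A uniformly shifted non-constant periodic trap gives a translation-invariant stationary law that does not cluster. Suppose from now on that there is no such trap.

From $\underline0$ the mass can only increase, and from $\underline1$ it can only decrease. By neutrality, both are traps. Call $x$ an \emph{interface} if $\eta(x)\ne\eta(x+1)$, and \emph{quiet} if $r_x(\eta)=0$.

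We claim that an interval of quiet sites contains at most $2^{2R+1}$ interfaces. Otherwise two of them, $x<x'$, see the same word in their windows of radius $R$. The restriction of $\eta$ to $[x-R,x'+R]$ then has period $x'-x$. Its periodic extension is non-constant, and all its sites are quiet. This is a contradiction.

Consequently, the number of interfaces in $[1,n]$ is at most $2^{2R+1}+1$ times one plus the number of non-quiet sites there. Taking expectations, dividing by $n$ and letting $n\to\infty$, we obtain
\begin{equation}\label{interfaces}
\nu\big(\eta(0)\ne\eta(1)\big)\le C\nu(r)
\end{equation}
for every translation-invariant $\nu$.

A local function $f$ that vanishes on $\underline0$ and $\underline1$ is bounded by a constant times the number of interfaces in a fixed window. By \eqref{interfaces}, it satisfies $\nu(|f|)\le C\nu(r)$. This applies to $b$, with $v$ and $w$ as in \eqref{vw}. For a spin-flip system $r=a$, so $r$ vanishes on inert configurations, and Lemma \ref{access} gives \eqref{coercive}.

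Proposition \ref{decay} now yields $\E r(\eta_t)\le Ct^{-\kappa}$. Taking $f$ as in \eqref{fg} proves \eqref{converge}, and hence clustering. \qed

\subsection{Proof of Theorem \ref{axelrod}}

Call a pair of neighbours \emph{active} if they agree in some but not all features, and \emph{blocked} if they agree in none.

\paragraph{Active pairs.}
Work on a strip of width $W\ge1$, with any finite range. Let the $(i,s)$ component of the mass be the fraction of sites in a column whose feature $i$ has trait $s$. Feature $i$ is copied from $y$ to $z$, and from $z$ to $y$, at a common rate $c_i(y,z)$. The system is therefore neutral, with current
\[
j^{i,s}=\frac1W\sum_{y,z}c_i(y,z)\big(\1_{\{\eta(y,i)=s\}}-\1_{\{\eta(z,i)=s\}}\big).
\]
The sum runs over $y$ in columns $\le0$ and $z$ in columns $\ge1$.

Every effective move changes the mass. So the inert configurations are exactly the traps, that is, the configurations with no active pair. The current vanishes on them. By Theorem \ref{general}(b), a given pair is active at time $t$ with probability at most $Ct^{-\kappa}$.

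\paragraph{Blocked edges.}
We return to the nearest-neighbour model on $\Z$, and count disagreements along edges as in \cite{La,LSch}. When a site copies a feature, one disagreement disappears from the edge used. The count on its other edge changes by $-1$, $0$ or $1$. Thus no move increases the total count, and a move that unblocks an edge decreases it by $2$.

Initially there are at most $F$ disagreements per edge. By translation invariance, the expected number of times that a given edge is unblocked is at most $F/2$. Almost surely, each edge is therefore either blocked at all large times or not blocked at any large time. Let $\beta$ be the probability of the first alternative. With the bound on active pairs, we get
\begin{equation}\label{beta}
\lim_{t\to\infty}\P\big(\eta_t(0)\ne\eta_t(1)\big)=\beta .
\end{equation}
The process is a shift-equivariant function of independent clocks and initial traits, so it is ergodic under spatial shifts.

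\paragraph{The case $\beta>0$.}
By \eqref{beta}, the model does not cluster. By ergodicity, every site almost surely lies between two edges that are blocked at all large times.

For integers $n\ge0$ and $x\le y$, consider the system on $\{x,\dots,y\}$ that starts from $\eta_n$ at time $n$ and uses only the clocks of its internal edges. Its trait counts are bounded integer-valued martingales, so they are eventually constant. Each jump changes one of these counts, so there are only finitely many jumps. This holds almost surely for all $(n,x,y)$ at once.

If the two boundary edges are blocked after time $n$, the Axelrod model coincides with this finite system on $\{x,\dots,y\}$. Hence the model fixates.

\paragraph{The case $\beta=0$.}
By \eqref{beta} and a union bound, the model clusters. Fix a feature $i$, and let $A_s(x)$ be the event that $\eta_t(x,i)=s$ for all large $t$.

Suppose that this feature changes only finitely often at the origin with positive probability. By the symmetry between traits, $\P(A_1(0))=\P(A_2(0))>0$. Ergodicity then provides $x$ with $\P(A_1(0)\cap A_2(x))>0$, which contradicts clustering. Hence the model fluctuates. \qed

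\subsection{Proof of Theorem \ref{long}}

We repeat the computation \eqref{derivative} with another kernel. Omitting the time index, the drift of $\eta(x)$ is
\[
\sum_{z\ge1}z^{-2}\big(J^z_x-J^z_{x-z}\big),\qquad
J^z_x=z^2c(x,x+z)\big(\eta(x+z)-\eta(x)\big),
\]
and $|J^z_x|\le A$.

The function $\varphi(s)=1/(s\log(e\pi/s))$ decreases on $(0,\pi]$. Let $K$ now be the even kernel with Fourier transform
\[
\widehat K(\xi)=\varphi\big(\max(|\xi|,1/T)\big),\qquad|\xi|\le\pi .
\]
This transform is Lipschitz on the circle, so $K$ is summable. Writing $\ell=\log\log(e\pi T)$, we have $0\le\widehat K\le T$ and $K(0)\ge\ell/\pi$.

Let $\mu$ be the spectral measure of $y\mapsto\E[\eta(0)\eta(y)]$. Its total mass is at most $1$. Put $\Phi_x=\sum_yK(x-y)\eta(y)$. Then $V(t)=\E[\eta(0)\Phi_0]=\int\widehat K\,d\mu$ lies in $[0,T]$. Since sites flip one at a time, for almost every $t$,
\begin{equation}\label{longbalance}
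V'(t)\ge\frac{\delta\ell}\pi\,\P\big(\eta_t(0)\ne\eta_t(1)\big)
-2A\sum_{z\ge1}z^{-2}\|\Phi_z-\Phi_0\|_2 .
\end{equation}

Set $g_z(\xi)=\widehat K(\xi)\,|1-e^{iz\xi}|$ and $M_z=\sup g_z$. Then
\[
\|\Phi_z-\Phi_0\|_2^2=\int g_z^2\,d\mu\le M_z\int g_z\,d\mu .
\]
We need two estimates. First, $\sum_zz^{-2}\min(2,z|\xi|)\le C/\varphi(|\xi|)$ for $\xi\ne0$, so that $\sum_zz^{-2}g_z\le C$.

Second, treating $|\xi|\le1/z$ and $|\xi|>1/z$ separately shows that $M_z\le2\varphi(1/z)$. We also have $M_z\le2T$. Therefore
\[
\sum_zz^{-2}M_z\le\sum_{z\le T}\frac2{z\log(e\pi z)}+\sum_{z>T}\frac{2T}{z^2}\le C\ell .
\]
By the Cauchy--Schwarz inequality,
\[
\sum_zz^{-2}\|\Phi_z-\Phi_0\|_2
\le\Big(\sum_zz^{-2}M_z\Big)^{1/2}\Big(\int\sum_zz^{-2}g_z\,d\mu\Big)^{1/2}
\le C\sqrt\ell .
\]
Averaging \eqref{longbalance} over $[0,T]$ and dividing by $\delta\ell/\pi$ proves the theorem. \qed

\section{Conclusion}

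Our exponent $\kappa$ depends on the rates and has not been optimised. The voter model has exponent $1/2$. We do not know whether Theorem \ref{spin} holds with an exponent independent of the system. We also make no claim about stationary laws that are not translation invariant. Theorem \ref{axelrod} shows that the Axelrod model has only two possible behaviours, but does not locate the boundary between them.

The method is confined to one dimension. In the plane, the current through the boundary of a box can exceed the noise inside it by a power of the side length. The analysis of \cite{HK} predicts that a drift then changes the large-scale behaviour. A planar version of Theorem \ref{spin} should therefore require an assumption on the current in addition to neutrality.

\end{document}
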